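\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Gd}{\widehat{G}}
\newcommand{\p}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Null}{Null}
\numberwithin{equation}{section}

\begin{document}

\title[Strict positive definiteness and dimension]{Strictly positive definite functions and the dimension of a compact abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the strictly positive definite functions on every finite-dimensional compact abelian group by the way their spectrum meets cosets in the dual group. The hypothesis is optimal: on no infinite-dimensional group can strictly positive definite sets be described as those meeting a family of Boolean combinations of cosets. We also show that the criterion of Emonds and F\"uhr for $F\times\T^r$ is valid exactly for the groups containing no copy of the $\ell$-adic integers, for any prime $\ell$.
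\end{abstract}

\maketitle

\section{Introduction}

Consider a compact abelian group $G$ and a continuous function $f:G\to\C$. We write $f\in\p(G)$, and call $f$ positive definite, if the matrix
\begin{equation}\label{eqn:matrix}
\big(f(x_j^{-1}x_i)\big)_{i,j=1}^n
\end{equation}
is positive semidefinite for every choice of distinct points $x_1,\ldots,x_n\in G$. If all these matrices are also invertible, $f$ is strictly positive definite. By Bochner's theorem, $f\in\p(G)$ means $\widehat f\ge0$. Strictness then depends only on the support $K\subset\Gd$ of $\widehat f$, so that one speaks of strictly positive definite sets $K$; see Definition \ref{def:spd}.

The circle group was studied by Pinkus \cite{P} and Sun \cite{Su}, among others. A set $K\subset\Gd$ is {\bf ubiquitous} if it meets every coset of every subgroup of finite index. Emonds and F\"uhr \cite{EF} proved that ubiquity is equivalent to strict positive definiteness when $G=F\times\T^r$ with $F$ finite. They showed as well that the equivalence holds for torsion groups and breaks down for nontrivial torsion-free groups. Later work has dealt with isotropic kernels \cite{BM,GMP} and with matrix-valued kernels \cite{Gu}, but we know of no characterisation for a larger class of compact abelian groups.

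Our criterion takes cosets of infinite index into account. Call a subset of an abelian group {\bf thin} if it is covered by finitely many cosets of subgroups of infinite index. Call $K\subset\Gd$ {\bf strongly ubiquitous} if $K\cap\gamma H$ is not thin, whenever $\gamma\in\Gd$ and $H<\Gd$ has finite index. Recall that the coset ring of $\Gd$ is the Boolean algebra generated by the cosets of all subgroups. Our main result is the following.

\begin{theorem}\label{thm:main}
For a compact abelian group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is finite-dimensional.
\item[(b)] A subset of $\Gd$ is strictly positive definite iff it is strongly ubiquitous.
\item[(c)] There is a family $\mathcal F$ of sets in the coset ring such that a subset of $\Gd$ is strictly positive definite iff it meets every member of $\mathcal F$.
\end{enumerate}
\end{theorem}

This solves the characterisation problem for all profinite abelian groups, all finite-dimensional solenoids, and all extensions built from finitely many of these. It also lets us determine the exact range of the Emonds--F\"uhr criterion.

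\begin{theorem}\label{thm:ubiq}
The strictly positive definite subsets of $\Gd$ coincide with the ubiquitous ones iff there is no prime $\ell$ for which $G$ has a closed subgroup isomorphic to the group $\Z_\ell$ of $\ell$-adic integers.
\end{theorem}

The implication (a)$\Rightarrow$(b) follows the strategy of \cite{EF}, with Laurent's theorem applied to groups of finite rank. Most of the work goes into the converse. It produces, on every infinite-dimensional metrisable $G$, for instance on $\T^{\mathbb N}$, a function $f\in\p(G)$ that is strictly positive definite on every finite-dimensional closed subgroup, although one of the matrices (\ref{eqn:matrix}), with $n=24$, is singular. For infinite-dimensional metrisable groups we obtain a necessary condition and a sufficient one (Lemma \ref{lem:necessary} and Theorem \ref{thm:sufficient}), but we do not offer a criterion of a different type to replace (b).

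Section \ref{sect:prelim} fixes the terminology and shows that strong ubiquity is always necessary. Section \ref{sect:finite} treats finite-dimensional groups and contains the proof of Theorem \ref{thm:ubiq}. In Section \ref{sect:infinite} we construct the counterexample from algebraic units, and complete the proof of Theorem \ref{thm:main}.

\section{Preliminaries and necessary conditions}\label{sect:prelim}

Abelian groups are written multiplicatively, apart from the familiar additive ones. The rank of an abelian group is its torsion-free rank, and the index of a coset is that of the underlying subgroup. We use duality theory as in \cite[\S24]{HR}. In particular, $\dim G$ equals the rank of $\Gd$, and $G$ is totally disconnected iff $\Gd$ is a torsion group. The dual of $\Z_\ell$ is the group $\Z(\ell^\infty)\subset\T$ of roots of unity of $\ell$-power order.

A trigonometric polynomial on an abelian group $A$ is a finite linear combination $p$ of homomorphisms $A\to\T$. Its zero set is denoted by $\Null(p)$. On $A=\Gd$ it has the form $p(\gamma)=\sum_{i=1}^nc_i\gamma(x_i)$ with distinct $x_i\in G$, which we call its nodes, and $p=0$ only if all $c_i$ vanish. For $f\in\p(G)$, the Fourier series of $f$ converges absolutely and gives
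\begin{equation}\label{eqn:form}
\sum_{i,j=1}^nc_i\overline{c_j}f(x_j^{-1}x_i)=\sum_{\gamma\in\Gd}\widehat f(\gamma)\,|p(\gamma)|^2 .
\end{equation}

\begin{defi}\label{def:spd}
Let $N<G$ be closed. A set $K\subset\Gd$ is \emph{strictly positive definite on $N$} if $K\not\subset\Null(p)$ for every nonzero trigonometric polynomial $p$ with nodes in $N$. For $N=G$ we just say \emph{strictly positive definite}, as in \cite{EF}.
\end{defi}

By (\ref{eqn:form}), the restriction of $f\in\p(G)$ to $N$ is strictly positive definite iff the support of $\widehat f$ is strictly positive definite on $N$. If $G$ is metrisable, then $\Gd$ is countable, and each of its subsets is such a support.

Every abelian group $A$ carries a translation invariant mean on its bounded functions. A coset of finite index $m$ has mean $1/m$, and a thin set has mean zero. This yields the following form of a lemma of B.~H.~Neumann \cite{Neu}.

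\begin{lemma}\label{lem:neumann}
A coset of finite index is not thin.
\end{lemma}

\begin{lemma}\label{lem:cover}
A set $K\subset\Gd$ is strongly ubiquitous iff the only finite union of cosets containing $K$ is $\Gd$.
\end{lemma}
\begin{proof}
Suppose that $K\subset\bigcup_{i=1}^k\gamma_iH_i$, and that $\gamma$ lies outside this union. Let $H$ be the intersection of those $H_i$ that have finite index, with $H=\Gd$ if there are none. Then $\gamma H$ has finite index and misses the corresponding cosets $\gamma_iH_i$. Hence $K\cap\gamma H$ is thin.

Conversely, let $C$ be a coset of finite index with $K\cap C\subset S$, where $S$ is a finite union of cosets of infinite index. Then $S\cup(\Gd\setminus C)$ is a finite union of cosets containing $K$. It does not contain $C$, by Lemma \ref{lem:neumann}.
\end{proof}

We shall often use that a proper subgroup of a divisible group has infinite index, and that a homomorphism into a divisible group extends from a subgroup to the whole group. Here are two standard consequences of the latter fact.

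\begin{lemma}\label{lem:divisible}
Let $A$ be an abelian group.
\begin{enumerate}
\item[(a)] If $H<A$ and $\gamma\in A\setminus H$, there are a prime $\ell$ and a homomorphism $\chi:A\to\Z(\ell^\infty)$ with $\chi|_H=1$ and $\chi(\gamma)\ne1$.
\item[(b)] If $A$ has infinite rank, every countable divisible abelian group is a quotient of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), map the cyclic subgroup of $A/H$ generated by $\gamma H$ onto a group of roots of unity of prime order $\ell$, and extend. For (b), map a free subgroup of countably infinite rank onto the given group, and extend.
\end{proof}

\begin{lemma}\label{lem:necessary}
If $K\subset\Gd$ is strictly positive definite on every totally disconnected closed subgroup of $G$, then $K$ is strongly ubiquitous.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{lem:cover} gives $K\subset\bigcup_{i=1}^k\gamma_iH_i$ and a point $\gamma$ outside the union. By Lemma \ref{lem:divisible}(a) and duality, there are $x_i\in H_i^\bot$ and primes $\ell_i$ such that $\gamma(x_i)\neq\gamma_i(x_i)$, and $\mu(x_i)\in\Z(\ell_i^\infty)$ for all $\mu\in\Gd$. Let $N$ be the closed subgroup generated by $x_1,\ldots,x_k$. Its dual $\Gd/\{x_1,\ldots,x_k\}^\bot$ embeds in $\prod_i\Z(\ell_i^\infty)$, so $N$ is totally disconnected. The trigonometric polynomial
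\[
p(\mu)=\prod_{i=1}^k\big(\mu(x_i)-\gamma_i(x_i)\big)
\]
has its nodes in $N$ and vanishes on $K$, but not at $\gamma$. This contradicts the assumption.
\end{proof}

\section{The case $\dim G<\infty$}\label{sect:finite}

\subsection{Zero sets}
The number theoretic input is the following theorem, which goes back to Laurent \cite{L}. In this form, and with an explicit bound, it is \cite[Theorem 1.1]{ESS}.

\begin{theorem}\label{thm:laurent}
Let $B<(\C^\times)^m$ have finite rank, and let $b_1,\ldots,b_m\in\C^\times$. Then only finitely many $y\in B$ satisfy $b_1y_1+\cdots+b_my_m=1$ in such a way that no nonempty subsum of the left-hand side vanishes.
\end{theorem}

\begin{lemma}\label{lem:zeros}
Let $p=\sum_{i=1}^nc_i\chi_i$ be a trigonometric polynomial on an abelian group $A$. If the image of $(\chi_1,\ldots,\chi_n):A\to\T^n$ has finite rank, then $\Null(p)$ is a finite union of cosets.
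\end{lemma}
\begin{proof}
We may assume that all $c_i\ne0$. For a partition $\mathcal P$ of $\{1,\ldots,n\}$, let $S_{\mathcal P}$ consist of those $\gamma$ for which each sum $\sum_{i\in P}c_i\chi_i(\gamma)$, $P\in\mathcal P$, vanishes and has no vanishing proper nonempty subsum. The sets $S_{\mathcal P}$ cover $\Null(p)$. Consider the homomorphism
\[
\psi_{\mathcal P}(\gamma)=\big(\chi_i(\gamma)/\chi_{\min P}(\gamma)\big)_{P\in\mathcal P,\ i\in P}.
\]
Dividing the sum over $P$ by its first term and applying Theorem \ref{thm:laurent}, we find that $\psi_{\mathcal P}(S_{\mathcal P})$ is finite. Membership of $\gamma$ in $S_{\mathcal P}$ depends only on $\psi_{\mathcal P}(\gamma)$. So $S_{\mathcal P}$ is a finite union of cosets of $\ker\psi_{\mathcal P}$.
\end{proof}

We can now say what strong ubiquity means on an arbitrary group.

\begin{theorem}\label{thm:local}
Let $G$ be any compact abelian group. For $K\subset\Gd$, the following are equivalent.
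\begin{enumerate}
\item[(a)] $K$ is strongly ubiquitous.
\item[(b)] $K$ is strictly positive definite on every finite-dimensional closed subgroup.
\item[(c)] $K$ is strictly positive definite on every totally disconnected closed subgroup.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a), and let $p$ vanish on $K$, with nodes $x_1,\ldots,x_n$ in a finite-dimensional closed subgroup $N$. The map $\gamma\mapsto(\gamma(x_i))_i$ factors through $\widehat N$, so its image has finite rank. Lemmas \ref{lem:zeros} and \ref{lem:cover} give $\Null(p)=\Gd$, which proves (b). Totally disconnected groups have dimension zero, so (b) implies (c). The remaining implication is Lemma \ref{lem:necessary}.
\end{proof}

For example, the thin subsets of $\Z(\ell^\infty)$ are the finite ones. Thus $f\in\p(\Z_\ell)$ is strictly positive definite iff $\widehat f$ has infinite support. For the solenoid with dual $\Z[1/\ell]$, the thin sets are those with bounded denominators. Here $K$ is strictly positive definite iff, for each $m\ge1$, every class modulo $m\Z[1/\ell]$ contains elements of $K$ with arbitrarily large denominators.

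\subsection{Proof of Theorem \ref{thm:ubiq}}
By duality, $G$ contains a copy of $\Z_\ell$ iff $\Z(\ell^\infty)$ is a quotient of $\Gd$.

Suppose that $\Gd/K\cong\Z(\ell^\infty)$ for a subgroup $K$. If $H<\Gd$ has finite index, then $\Gd/KH$ is finite and divisible, hence trivial. So $K$ is ubiquitous. But $K$ is thin, and by Lemma \ref{lem:necessary} it is not strictly positive definite.

Now suppose that no $\Z(\ell^\infty)$ is a quotient of $\Gd$. By Lemma \ref{lem:divisible}(b), $G$ is finite-dimensional. In view of Theorem \ref{thm:local}, we only have to show that a ubiquitous set $K$ is strongly ubiquitous. If it is not, then $K\subset\bigcup_{i=1}^k\gamma_iH_i$, with some $\gamma$ outside the union. Choose $\chi_i:\Gd\to\Z(\ell_i^\infty)$ trivial on $H_i$ with $\chi_i(\gamma)\ne\chi_i(\gamma_i)$. As $\chi_i$ is not onto, its image is finite. Therefore $H=\bigcap_i\ker\chi_i$ has finite index. But $\gamma H$ misses $K$, a contradiction. \hfill$\Box$

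\medskip
The groups in Theorem \ref{thm:ubiq} are the \emph{exotic tori} of Dikranjan and Prodanov \cite{DP}. Their dual description and their finite dimensionality are known; see also \cite{DL}. Besides the groups covered by \cite{EF}, they include $\prod_\ell\Z/\ell\Z$, and the connected group dual to the rationals with squarefree denominator.

\subsection{A sufficient condition in any dimension}
Lemma \ref{lem:zeros} also extends the sufficiency part of the Emonds--F\"uhr theorem to all metrisable groups. For $G=F\times\T^r$, the hypothesis below is exactly ubiquity.

\begin{theorem}\label{thm:sufficient}
Let $G$ be metrisable. If $K\subset\Gd$ meets every coset of every subgroup $H$ for which $\Gd/H$ is a torsion group, then $K$ is strictly positive definite.
\end{theorem}
\begin{proof}
Let $p$ be a nonzero trigonometric polynomial. After translating $p$ and $K$, we may assume $p(1)\ne0$. Write $\Gd=\{\eta_1,\eta_2,\ldots\}$. Starting with $H_0=\{1\}$, we construct groups $H_k=H_{k-1}\langle\eta_k^{m_k}\rangle$, with $m_k\ge1$, on which $p$ has no zero.

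Put $A=H_{k-1}\langle\eta_k\rangle$. If $A/H_{k-1}$ is finite, let $m_k$ be its order. Otherwise $A/H_{k-1}\cong\Z$. Since $A$ is finitely generated, Lemma \ref{lem:zeros} shows that the image of $A\cap\Null(p)$ in $\Z$ is a finite union of sets $b+c\Z$, $c\geq 0$. None of them contains $0$. Let $m_k$ be a common multiple of the nonzero $c$ exceeding all $|b|$. Then $m_k\Z$ misses this image, as required.

The union $H$ of the $H_k$ has torsion quotient, so it meets $K$. Hence $p$ does not vanish on $K$.
\end{proof}

\section{The case $\dim G=\infty$}\label{sect:infinite}

Let $\Zb\subset\C$ be the ring of all algebraic integers, and $U$ its group of units. The group $U$ is countable and divisible. Our goal is a nonzero trigonometric polynomial on $U^8$ whose zero set is not thin. The reason for turning to units is that a vanishing sum has two terms of equal size for each non-archimedean valuation. This tends to confine zeros to finitely many cosets, but says nothing about units.

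The zeros will be found by a random choice in a number field of large degree.

\subsection{Gaussian vectors and lattices}
For random variables $W,W'$ with values in the same space, let
\[
\Delta(W,W')=\sup_A|\Prob(W\in A)-\Prob(W'\in A)|
\]
be the total variation distance of their laws. It does not increase when the same map is applied to both variables. A standard complex Gaussian variable has density $\pi^{-1}e^{-|z|^2}$.

We need two estimates that do not depend on the dimension. The first is Nelson's hypercontractivity theorem \cite{Nel} (see also \cite[Chapter 5]{J}) for the exponents $1+\rho$ and $1+1/\rho$, combined with H\"older's inequality.

\begin{theorem}\label{thm:nelson}
Let $0<\rho<1$. Let $(\xi_r,\eta_r)$, $1\le r\le m$, be independent pairs of jointly Gaussian real variables of mean $0$ and variance $1$, with correlations in $[0,\rho]$. Then, for all Borel sets $A,A'\subset\R^m$,
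\[
\Prob(\xi\in A,\ \eta\in A')\le\big(\Prob(\xi\in A)\,\Prob(\eta\in A')\big)^{1/(1+\rho)} .
\]
\end{theorem}

\begin{lemma}\label{lem:dilation}
Let $W$ be a random vector in $\C^m$ whose coordinates are nonzero multiples of independent standard complex Gaussians. Let $T$ be the diagonal matrix with entries $t_1,\ldots,t_m\in\C^\times$. Then $\Delta(W,TW)^2\le\sum_r(\log|t_r|)^2$.
\end{lemma}
\begin{proof}
Let $g,h$ be the densities of $W,TW$, and put $\tau_r=\log|t_r|$. Integration in each coordinate gives
\[
I:=\int\sqrt{gh}=\prod_r\frac1{\cosh\tau_r}\ge\exp\Big(-\frac12\sum_r\tau_r^2\Big).
\]
By the Cauchy--Schwarz inequality,
\[
\Delta(W,TW)^2=\Big(\frac12\int|\sqrt g-\sqrt h|\,(\sqrt g+\sqrt h)\Big)^2\le1-I^2\le\sum_r\tau_r^2 .\qedhere
\]
\end{proof}

The next lemma carries such estimates over to a lattice $\Lambda$ in a Euclidean space $E$. Fix a bounded Borel fundamental domain $\Omega$, and define the rounding $[w]\in\Lambda$ of $w\in E$ by $w\in[w]+\Omega$.

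\begin{lemma}\label{lem:rounding}
Let $W$ be a centred nondegenerate Gaussian vector in $E$, and let $s=\dim_{\R}E$.
\begin{enumerate}
\item[(a)] If $T$ is linear with $T\Lambda=\Lambda$, then $\Delta(T[RW],[RTW])\to0$ as $R\to\infty$.
\item[(b)] If $\Lambda'<\Lambda$ has finite index $m$, then $\Prob([RW]\in\Lambda')\to1/m$ as $R\to\infty$.
\item[(c)] There is a constant $c_0$ such that $\Prob([RW]\in\Lambda'\setminus\{0\})\le c_0\delta^{-s}$ for all $R\ge1$, all $\delta>0$, and all $\Lambda'<\Lambda$ whose nonzero vectors have length at least $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be the density of $W$, and $b=\sup_{w\in\Omega}|w|$. The probability of $[RW]=v$ is the integral of $g$ over $(v+\Omega)/R$. Hence
\[
\sum_{v\in\Lambda}\Big|\Prob([RW]=v)-\frac{\operatorname{vol}\Omega}{R^{s}}\,g\Big(\frac vR\Big)\Big|\le\int_E\sup_{|h|\le b/R}|g(w)-g(w+h)|\,dw ,
\]
and this tends to $0$ by dominated convergence. All fundamental domains have the same volume. So the roundings of $RW$ with respect to any two bounded fundamental domains have distance tending to $0$.

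Part (a) follows because $w\mapsto T^{-1}[Tw]$ is the rounding for $T^{-1}\Omega$. Likewise, for $v\in\Lambda$, the map $w\mapsto[w]+v$ is the rounding for $\Omega-v$. Thus the cosets of $\Lambda'$ have asymptotically equal probabilities, which is (b).

For (c), there are $c_1,c_2>0$ with $\Prob([RW]=v)\le c_1R^{-s}\exp(-c_2|v|^2/R^2)$ for all $R\ge1$ and $v\in\Lambda$. The group $\Lambda'$ has at most $(3r/\delta)^s$ nonzero vectors of length at most $r$. Indeed, there are none if $r<\delta$, and otherwise one packs balls of radius $\delta/2$. Summing over the shells $kR<|v|\le(k+1)R$, we obtain (c) with $c_0=c_13^s\sum_{k\ge0}(k+1)^se^{-c_2k^2}$.
\end{proof}

\subsection{Units on a line}
To pass from lattice vectors to units, we use a theorem of Skolem \cite{Sk}, rediscovered by Dade \cite{Da}.

\begin{theorem}\label{thm:skolem}
If the coefficients of a polynomial $Q\in\Zb[t]$ generate the unit ideal of $\Zb$, then $Q(t_0)\in U$ for some $t_0\in\Zb$.
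\end{theorem}

The following proposition is the heart of the construction. In its proof, multiplication by a high root of a unit preserves a lattice and nearly preserves a Gaussian measure. This forces each coset to have small probability, and Theorem \ref{thm:nelson} then makes it unlikely that two correlated samples fall into matching cosets. The combination of a symmetry with hypercontractivity is borrowed from Khot and Vishnoi \cite{KV}, who used it on the discrete cube.

\begin{proposition}\label{prop:line}
Let $M\ge2$ and $a_1,\ldots,a_M\in\Zb$, with $a_j-a_{j'}\in U$ for $j\ne j'$. Let $S\subset U$ be thin. Then there are $x,y\in\Zb$ such that all the numbers $z_j=x+a_jy$ are units, and $z_j/z_{j'}\notin S$ for $j\ne j'$.
\end{proposition}
\begin{proof}
Let $S\subset\bigcup_{i=1}^ks_iH_i$, with $k\ge1$ and proper subgroups $H_i<U$.

\emph{Step 1: The parameters.}
For $j\ne j'$ and an embedding $\sigma:\Q(a_1,\ldots,a_M)\to\C$, the vectors $(1,\sigma a_j)$ and $(1,\sigma a_{j'})$ are linearly independent. Hence there is $0<\rho<1$ such that, for all such $j,j',\sigma$,
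\begin{equation}\label{eqn:rho}
|1+\sigma a_j\,\overline{\sigma a_{j'}}|\le\rho\,\sqrt{(1+|\sigma a_j|^2)(1+|\sigma a_{j'}|^2)} .
\end{equation}
Put $\theta=(1-\rho)/(1+\rho)$ and $\varepsilon=1/(4kM^2)$. Choose a positive integer $J$ with $(2/J)^\theta\le\varepsilon$.

Since $U$ is divisible, the subgroups $\{u\in U:u^m\in H_i\}$, $m\geq1$, are proper, and so have infinite index. By Lemma \ref{lem:neumann}, there is $u\in U$ with $u^m\notin H_i$ for all $i$ and $1\le m\le J$. Let $d_0$ be the degree of $L_0=\Q(\sqrt{-1},u,a_1,\ldots,a_M)$, and let $\beta$ be the maximum of $\big|\log|u'|\big|$ over the conjugates $u'$ of $u$. Choose $n\ge2$ so large that
\begin{equation}\label{eqn:n}
J\beta\sqrt{d_0/n}<\frac1{2J},\qquad Md_0n^2\sum_{\ell\ \mathrm{prime}}\ell^{-n}<\frac14 .
\end{equation}
Finally take $q\in U$ with $q^{n^2}=u$. Then
\begin{equation}\label{eqn:q}
q^m\notin H_i\qquad(1\le m\le J,\ 1\le i\le k).
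\end{equation}

The field $L=L_0(q)\subset\C$ has degree $d\le d_0n^2$ and no real embedding. Let $\mathcal O$ be its ring of integers, and let $\Sigma$ contain one embedding $L\to\C$ from each conjugate pair. These embeddings identify $\Lambda=\mathcal O^n$ with a lattice in $E=(\C^\Sigma)^n$, a space of real dimension $nd$. An element $\alpha\in L$ acts on $E$ by multiplying the coordinates belonging to $\sigma$ by $\sigma\alpha$. This extends the $\mathcal O$-module structure of $\Lambda$, and $q\Lambda=\Lambda$.

\emph{Step 2: Random lattice vectors.}
Let $X,Y$ be random vectors in $E$ whose coordinates are all independent standard complex Gaussians. For $R\ge1$ put
\[
Z_j=X+a_jY,\qquad W_j=[RZ_j],\qquad V_j=[RX]+a_j[RY].
\]
Call $v=(v_1,\ldots,v_n)\in\mathcal O^n$ primitive if its entries generate the unit ideal. We claim that, for large $R$,
\begin{align}
&\Delta\big((V_j,V_{j'}),(W_j,W_{j'})\big)\le\varepsilon&&(j\ne j'),\label{eqn:pairs}\\
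&\Delta(q^mW_j,W_j)\le1/J&&(0\le m<J,\ 1\le j\le M),\label{eqn:invariance}\\
&\Prob(V_1,\ldots,V_M\text{ are all primitive})>3/4 .\label{eqn:primitive}
\end{align}

The map $(v,w)\mapsto(v+a_jw,v+a_{j'}w)$ is an automorphism of $\Lambda^2$, because $a_{j'}-a_j$ is a unit. So (\ref{eqn:pairs}) follows from Lemma \ref{lem:rounding}(a), applied to $(X,Y)$ with the fundamental domain $\Omega\times\Omega$. In fact the distance tends to $0$, and in particular $\Delta(V_j,W_j)\to0$.

We have $\big|\log|\sigma q^m|\big|\le J\beta/n^2$ for $0\le m<J$, and $E$ has at most $d_0n^3$ complex coordinates. Lemma \ref{lem:dilation} and (\ref{eqn:n}) therefore give
\[
\Delta([Rq^mZ_j],W_j)\le\Delta(q^mZ_j,Z_j)\le J\beta\sqrt{d_0/n}<\frac1{2J}.
\]
Moreover $\Delta(q^mW_j,[Rq^mZ_j])\to0$, by Lemma \ref{lem:rounding}(a). This proves (\ref{eqn:invariance}).

A vector that is not primitive lies in $\fp\Lambda$ for some maximal ideal $\fp$ of $\mathcal O$. This sublattice has index $(\Nm\fp)^n$, where $\Nm\fp=|\mathcal O/\fp|$. A nonzero element of $\fp$ has norm at least $\Nm\fp$, so it has a conjugate of modulus at least $(\Nm\fp)^{1/d}$. By Lemma \ref{lem:rounding}(c),
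\[
\Prob(W_j\in\fp\Lambda\setminus\{0\})\le c_0(\Nm\fp)^{-n},
\]
with $c_0$ independent of $R$ and $\fp$. This bound is summable over $\fp$, as at most $d$ maximal ideals lie above each rational prime. Also $\Prob(W_j=0)\to0$. Dominated convergence, Lemma \ref{lem:rounding}(b) and (\ref{eqn:n}) now yield
\[
\limsup_{R\to\infty}\Prob(W_j\text{ is not primitive})\le\sum_\fp(\Nm\fp)^{-n}\le d\sum_\ell\ell^{-n}<\frac1{4M}.
\]
Since $\Delta(V_j,W_j)\to0$, we obtain (\ref{eqn:primitive}). Fix an $R$ for which all three claims hold.

\emph{Step 3: From vectors to units.}
By (\ref{eqn:primitive}), there is a finite set $P$ of primitive vectors with
\begin{equation}\label{eqn:P}
\Prob(V_1,\ldots,V_M\in P)>3/4 .
\end{equation}
The polynomial $Q(t)=\prod_{v\in P}(v_1+v_2t+\cdots+v_nt^{n-1})$ is nonzero modulo every maximal ideal of $\mathcal O$, since each factor is. By Theorem \ref{thm:skolem}, there is $t_0\in\Zb$ with $Q(t_0)\in U$. Define an $\mathcal O$-linear map
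\[
\lambda:\Lambda\to\Zb,\qquad\lambda(v)=v_1+v_2t_0+\cdots+v_nt_0^{n-1}.
\]
For $v\in P$, the algebraic integer $\lambda(v)$ divides $Q(t_0)$. Hence $\lambda(P)\subset U$. Note that $\lambda$ is not random.

\emph{Step 4: Avoiding the cosets.}
Fix $i$, and let $C\subset U$ be a coset of $H_i$. For $0\le m<J$, linearity of $\lambda$ and (\ref{eqn:invariance}) give
\[
\Prob(\lambda(W_j)\in C)=\Prob(\lambda(q^mW_j)\in q^mC)\le\Prob(\lambda(W_j)\in q^mC)+1/J .
\]
The $J$ cosets $q^mC$ are disjoint, by (\ref{eqn:q}). Averaging over $m$, we find
\begin{equation}\label{eqn:small}
\pi_j(C):=\Prob(\lambda(W_j)\in C)\le2/J .
\end{equation}

Now let $j\ne j'$. Multiply each coordinate of $Z_j$ and of $Z_{j'}$ by a nonzero complex constant, so that it has mean square modulus $2$, and so that corresponding coordinates have real nonnegative covariance. By (\ref{eqn:rho}), the real and imaginary parts then satisfy the hypothesis of Theorem \ref{thm:nelson}. As $W_j$ is a function of $Z_j$, and $W_{j'}$ is a function of $Z_{j'}$, the theorem applies to events defined by them. Let
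\[
B_i=\{(v,w)\in\Lambda^2:\lambda(v),\lambda(w)\in U,\ \lambda(v)/\lambda(w)\in s_iH_i\}.
\]
Using $1/(1+\rho)=(1+\theta)/2$, the bound (\ref{eqn:small}) and the Cauchy--Schwarz inequality, we get
\begin{align*}
\Prob\big((W_j,W_{j'})\in B_i\big)&=\sum_{C\in U/H_i}\Prob\big(\lambda(W_j)\in s_iC,\ \lambda(W_{j'})\in C\big)\\
&\le\sum_{C}\big(\pi_j(s_iC)\,\pi_{j'}(C)\big)^{(1+\theta)/2}\\
&\le(2/J)^\theta\sum_C\sqrt{\pi_j(s_iC)\,\pi_{j'}(C)}\ \le\ \varepsilon .
\end{align*}
By (\ref{eqn:pairs}), the probability that $(V_j,V_{j'})\in B_i$ for some $i$ and some $j\ne j'$ is thus at most $2\varepsilon kM^2=1/2$. In view of (\ref{eqn:P}), there is an outcome for which this does not happen and all $V_j$ lie in $P$. For this outcome put $x=\lambda([RX])$ and $y=\lambda([RY])$. The numbers $z_j=x+a_jy=\lambda(V_j)$ have the required properties.
\end{proof}

\subsection{A zero set that is not thin}
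The map $\omega(z)=z/\overline z$ is a homomorphism $U\to\T$. It is nontrivial, since $\omega(\sqrt{-1})=-1$. On the countable divisible group $D=(U\times U)^4$, define
\[
p_0\big((z_1,w_1),\ldots,(z_4,w_4)\big)=\det\Big(1,\ \omega(z_r),\ \omega(w_r),\ \omega(z_r)\omega(w_r)\Big)_{r=1,\ldots,4}.
\]
Expanding the determinant displays $p_0$ as a sum of $24$ distinct characters of $D$ with coefficients $\pm1$. In particular $p_0\neq0$.

\begin{lemma}\label{lem:notthin}
The set $\Null(p_0)$ is not thin in $D$.
\end{lemma}
\begin{proof}
Let $C_1,\ldots,C_k$ be cosets of proper subgroups $H_1,\ldots,H_k$ of $D$, and put $M=k+2$. For each $i$, one of the four factors $U\times U$ of $D$ is not contained in $H_i$, say the factor with number $r(i)$. Its intersection with $H_i$ is a proper subgroup $A_i<U\times U$.

There are \emph{real} algebraic integers $a_1,\ldots,a_M$ whose pairwise differences are units. To see this, start with $a_1=0$, and let $a_{m+1}$ be the solution $t>a_m$ of $(t-a_1)\cdots(t-a_m)=1$.

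We now find $x,y,x',y'\in\Zb$ such that the points
\[
e_j=(z_j,w_j)=(x+a_jy,\ x'+a_jy'),\qquad1\le j\le M,
\]
lie in $U\times U$ and are pairwise incongruent modulo each $A_i$. If $A_i$ contains $U\times\{1\}$, then $A_i=U\times A_i'$ with $A_i'\ne U$. By Proposition \ref{prop:line}, we can choose $x',y'$ so that the $w_j$ are units and pairwise incongruent modulo all these $A_i'$. For each remaining $i$ and each $j\ne j'$, the set $\{z\in U:(z,w_j/w_{j'})\in A_i\}$ is empty or a coset of a proper subgroup of $U$. A second application of Proposition \ref{prop:line}, with $S$ the union of these sets, provides $x$ and $y$.

Since $a_j$ is real, there are vectors $b_0,b_1,b_2\in\C^4$, independent of $j$, such that
\begin{align*}
\overline{z_j}\,\overline{w_j}\,\big(1,\omega(z_j),\omega(w_j),\omega(z_j)\omega(w_j)\big)&=\big(\overline{z_j}\,\overline{w_j},\ z_j\overline{w_j},\ \overline{z_j}w_j,\ z_jw_j\big)\\
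&=b_0+a_jb_1+a_j^2b_2 .
\end{align*}
Any four of these rows are linearly dependent. So $p_0$ vanishes at $(e_{j_1},\ldots,e_{j_4})$ for all $M^4$ choices of indices. Once the indices other than $j_{r(i)}$ are fixed, at most one value of $j_{r(i)}$ gives a point of $C_i$. The cosets $C_1,\ldots,C_k$ therefore account for at most $kM^3<M^4$ choices, and they do not cover $\Null(p_0)$.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $G$ be infinite-dimensional. Then there is a nonzero trigonometric polynomial on $\Gd$, with $24$ nodes and coefficients $\pm1$, whose zero set $K$ is strongly ubiquitous. Thus $K$ is strictly positive definite on every finite-dimensional closed subgroup, but not on $G$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:divisible}(b) gives a surjective homomorphism $\phi:\Gd\to D$. The polynomial $p_0\circ\phi$ has the stated form, and its zero set is $K=\phi^{-1}(\Null(p_0))$.

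Suppose that $K\cap C$ is thin, where $C$ is a coset of a subgroup $H$ of finite index. Intersecting the covering cosets with $C$, we obtain $K\cap C\subset\bigcup_{i=1}^k\gamma_iH_i$ with subgroups $H_i<H$ of infinite index. Since $D$ is divisible, $\phi(H)=D$. Put $N=H\cap\ker\phi$, and let $I$ be the set of those $i$ for which $N\cap H_i$ has finite index in $N$. For $i\in I$, the index of $H_i$ in $H_iN$ is finite. Hence $H_iN\ne H$, which means that $\phi(H_i)$ is a proper subgroup of $D$.

Let $z\in\Null(p_0)$. Then $C\cap\phi^{-1}(z)$ is a coset of $N$ contained in $K\cap C$. Its intersection with $\gamma_iH_i$ is empty or a coset of $N\cap H_i$. By Lemma \ref{lem:neumann}, applied in $N$, this intersection is nonempty for some $i\in I$. Consequently
\[
\Null(p_0)\subset\bigcup_{i\in I}\phi(\gamma_i)\phi(H_i),
\]
contrary to Lemma \ref{lem:notthin}. So $K$ is strongly ubiquitous, and the last assertion follows from Theorem \ref{thm:local}.
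\end{proof}

For metrisable $G$, any $f\in\p(G)$ whose Fourier transform has support $K$ is a function of the kind announced in the introduction.

\subsection{Proof of Theorem \ref{thm:main}}
The implication (a)$\Rightarrow$(b) is contained in Theorem \ref{thm:local}. For (b)$\Rightarrow$(c), let $\mathcal F$ consist of all sets $C\setminus S$, where $C$ is a coset of finite index and $S$ is a finite union of cosets of infinite index.

Finally, assume (c), and suppose that $G$ is infinite-dimensional. The set $K$ from Theorem \ref{thm:counter} is not strictly positive definite, so it misses some $F\in\mathcal F$. Write $F$ as a Boolean combination of finitely many cosets. Let $S$ be the union of those of infinite index, and let $H$ be the intersection of the subgroups underlying the others ($H=\Gd$ if there are none). For every coset $C$ of $H$, the set $C\setminus S$ is either contained in $F$ or disjoint from $F$. It meets $K$, by strong ubiquity, so the second alternative holds. Hence $F\subset S$, and $F$ has invariant mean zero.

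Let $p=\sum_ic_i\chi_i$, with distinct characters $\chi_i$, vanish on $\Gd\setminus F$. Then $|p|^2$ has mean zero. Since nontrivial characters have mean zero, this mean equals $\sum_i|c_i|^2$, and so $p=0$. Thus $\Gd\setminus F$ is strictly positive definite although it misses $F$. This contradicts (c). \hfill$\Box$

\end{document}
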